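\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Total Least Squares Regression from a Single Sketch:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
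Total least squares asks for the smallest change to an $m\times n$ matrix $A$ and an $m\times d$ matrix $B$ after which the system $AX=B$ is solvable. Diao, Song, Woodruff and Yang (NeurIPS 2019) showed that an $X$ whose cost is within a factor $1+\epsilon$ of optimal, plus an arbitrarily small additive term, can be found in $\wt O(\nnz(A)+\nnz(B))+d\cdot\poly(n/\epsilon)$ time. We give a short proof of this theorem, with no logarithmic factor on the leading term. The algorithm applies one CountSketch to $[A,\,B]$ and reads $X$ off the top singular vectors of the sketch. The analysis has one random event, controlled by one variance computation, and the only result it quotes is the Eckart--Young theorem. Earlier analyses of such a sketch split the input into a head and a tail and bound three error terms. We instead compare the computed subspace with the optimal one inside their sum, where the Pythagorean theorem leaves only two projections of rank at most $n$ to be estimated.
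\end{abstract}

\section{Introduction}

Least squares regression fits a linear map $X$ to inputs $A\in\R^{m\times n}$ and responses $B\in\R^{m\times d}$ by attributing all of the noise to $B$. When $A$ is noisy too, it is natural to adjust both matrices and to pay for both adjustments. This is the \emph{total least squares} problem \cite{gv80}: with $C=[A,\,B]$, choose $\wh A$ and $X$ to make $\|[\wh A,\,\wh AX]-C\|_F$ small. Since $[\wh A,\,\wh AX]=\wh A\,[I,\,X]$, the task is to find an $n$-dimensional subspace of $\R^{n+d}$, presented as the row space of $[I,\,X]$, that lies close to the rows of $C$.

The singular value decomposition (SVD) of $C$ finds the closest subspace, but it is expensive when $m$ is large. Diao, Song, Woodruff and Yang \cite[Theorem 3.10]{dswy19} brought the sketch-and-solve paradigm to this problem. They obtain a $(1+\epsilon)$-approximation, up to an arbitrarily small additive error, in time $\wt O(\nnz(C))+d\cdot\poly(n/\epsilon)$. Their argument passes through a chain of smaller problems. It uses two CountSketch matrices, two rounds of leverage score sampling, a formula for rank-constrained regression, and a column-by-column repair of the solution. Park and Nakatsukasa \cite{pn23} later studied the more direct method of taking the SVD of a single sketch $SC$, which they attribute to \cite{gpw12}. Their analysis embeds the whole column space of $C$, so the sketch has at least $n+d$ rows and the time is not linear in $d$.

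The shortest route to the theorem that we can assemble from the literature goes through \emph{projection-cost preserving sketches} \cite{fss13,cemmp15}. By \cite[Theorem 12]{cemmp15}, a CountSketch with $O(n^2/\epsilon^2)$ rows preserves the distance from $C$ to every $n$-dimensional subspace, so the SVD of $SC$ does give a good subspace. However, this moves the difficulty into the cited theorem. Its streamlined proofs \cite[Theorem 2]{cyd19}, \cite[Theorem 2]{mm20} place four conditions on $S$: a subspace embedding, two approximate matrix products, and preservation of a Frobenius norm. They then split $C$ along its singular values and give separate arguments for a head term, a tail term and a cross term. A second proof \cite{cmm17}, \cite[Theorem 9]{mm20} starts from a regularized spectral approximation together with a condition on the tail, and it also bounds these three terms in turn.

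\subsection{Our Contributions}

We prove the theorem of \cite{dswy19} from first principles; see Theorem~\ref{thm:main}. The running time is $O(\nnz(C)+(n+d)\,n^4/\epsilon^4)$. We place one condition on $S$, never split $C$, and have no case distinctions. All of the proofs together take about a page.

The simplification comes from the following observation. Let $P$ and $P_*$ project onto the best $n$-dimensional subspaces for $SC$ and for $C$, and let $W$ project onto the sum of these two subspaces. Outside $W$ the two solutions pay exactly the same amount, both on $C$ and on $SC$, so it does not matter how the sketch distorts that amount. Inside $W$ they pay for the projections $W-P$ and $W-P_*$. These have rank at most $n$, and on projections of such small rank a second moment bound is accurate enough. Thus one use of the Pythagorean theorem replaces the head, tail and cross term estimates. We have not found this argument in earlier work, although discarding a cost common to all solutions is a familiar idea \cite{fss13,cemmp15,mm20}.

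The other ingredients are known, and we prove them to keep the argument complete. Claim~\ref{clm:moment} is the standard variance bound for CountSketch \cite{ccf02,tz12,cw13}, and second moments were used to obtain subspace embeddings in \cite{mm13,nn13}. Claim~\ref{clm:embed} is a regularized spectral approximation. Its proof follows \cite{acw17}, with the regularization level of \cite{cmm17}; see \cite{cd26} for a recent use of this property in low rank approximation. The idea of perturbing a degenerate solution is taken from \cite{dswy19}, and we carry it out by a single formula.

Our algorithm differs from the procedure of \cite{dswy19}. We prove the same guarantee within the same time bound, and we do not try to optimize the polynomial in $n/\epsilon$, which their theorem leaves unspecified. Their separate result on regularized total least squares is not treated here.

\medskip
\noindent{\bf Notation.}
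We write $\nnz(M)$ for the number of nonzero entries of $M$, and $\|M\|_F$ and $\|M\|_2$ for its Frobenius and spectral norms. Its singular values are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$. The notation $\wt O$ hides logarithmic factors, and $[s]=\{1,\dots,s\}$. All projections are orthogonal, so a projection $Y$ has $\|Y\|_F^2=\rank(Y)$. Appendix~\ref{sec:tools} recalls CountSketch and the Eckart--Young theorem.

\section{Problem Formulation}

Throughout, $A\in\R^{m\times n}$ and $B\in\R^{m\times d}$ with $n,d\ge1$, and $C=[A,\,B]$. Every matrix $[\wh A,\,\wh AX]$ has rank at most $n$, so its distance from $C$ is at least
\begin{align*}
\OPT:=\min_{\rank(C')\le n}\|C'-C\|_F .
\end{align*}

\begin{definition}[Approximate total least squares \cite{dswy19}]
Given $A$, $B$, $\epsilon\in(0,1)$ and $\delta>0$, find $X\in\R^{n\times d}$ such that some $\wh A\in\R^{m\times n}$ satisfies
\begin{align*}
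\|[\wh A,\,\wh AX]-C\|_F\le(1+\epsilon)\OPT+\delta .
\end{align*}
\end{definition}

Only $X$ has to be computed. The term $\delta$ cannot be dropped: if $n=d=1$, $A=0$ and $B\ne0$, then $\OPT=0$ while every solution has positive cost.

As in \cite{dswy19}, we count arithmetic operations on real numbers and treat the SVD as a primitive. For a $p\times q$ matrix, the thin SVD costs $O(pq\min(p,q))$. The input is a list of the nonzero entries of $C$, grouped by row. An unordered list can first be sorted in $\wt O(\nnz(C))$ time.

\begin{algorithm}[t]
\caption{Total Least Squares from a Single Sketch}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{SketchedTotalLeastSquares}{$A,B,\epsilon,\delta$} \Comment{Theorem~\ref{thm:main}}
  \State $s\leftarrow\lceil 720\,n^2/\epsilon^2\rceil$, \ $t\leftarrow\delta/(2+2\|C\|_F)$
  \State Draw a CountSketch matrix $S\in\R^{s\times m}$ and form $SC$ \Comment{Definition~\ref{def:cs}}
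  \State Let the rows of $V\in\R^{n\times(n+d)}$ be the top $n$ right singular vectors of $SC$
  \State \Return \Call{Solve}{$V,t$}
\EndProcedure
\Procedure{Solve}{$V,t$} \Comment{Lemma~\ref{lem:solve}}
  \State Write $V=[V_1,\,V_2]$ with $V_1\in\R^{n\times n}$, and compute the SVD $V_1=L\Sigma R^\top$
  \State $T\leftarrow L(\Sigma+tI)R^\top$
  \State \Return $X\leftarrow T^{-1}V_2$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Single-Sketch Total Least Squares Algorithm}\label{sec:main}

Algorithm~\ref{alg:main} finds a subspace from the sketch and then converts it into a matrix $X$. We follow the same order in the analysis, and give the proofs in Appendix~\ref{sec:proofs}. The following bound is all that we need to know about the distribution of $S$.

\begin{claim}[Second moment of CountSketch]\label{clm:moment}
For every fixed matrix $M$ with $m$ rows,
\begin{align*}
\E\,\|M^\top S^\top SM-M^\top M\|_F^2\le\frac2s\,\|M\|_F^4 .
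\end{align*}
\end{claim}

We apply this once, to a rescaled copy of $C$ whose squared Frobenius norm is at most $2n$. The rescaling depends on a number $\rho$, which appears only in the analysis.

\begin{claim}[Regularized embedding]\label{clm:embed}
Fix $\rho>0$ with $\rho\ge\OPT$. With probability at least $9/10$, every matrix $Y$ with $n+d$ rows satisfies
\begin{align}\label{eq:embed}
\Big|\,\|SCY\|_F^2-\|CY\|_F^2\,\Big|\le\frac\epsilon3\Big(\|CY\|_F^2+\frac{\rho^2}{n}\,\|Y\|_F^2\Big).
\end{align}
\end{claim}

The rest of the argument is deterministic. Let $P=V^\top V$ be the projection found by the algorithm, and let $P_*$ be the projection onto the top $n$ right singular vectors of $C$. Neither obvious use of \eqref{eq:embed} bounds the cost $\|C(I-P)\|_F^2$. For $Y=I-P$ the rank $\|Y\|_F^2=d$ may be too large, and for $Y=P$ the term $\|CY\|_F^2$ may be too large. We take $Y=W-P$, where $W$ projects onto the sum of the ranges of $P$ and $P_*$. This choice keeps both terms small.

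\begin{claim}[Cost of the sketched subspace]\label{clm:subspace}
If $\rho\ge\OPT$ and \eqref{eq:embed} holds for all $Y$, then
\begin{align*}
\|C-CP\|_F\le(1+\epsilon)\rho .
\end{align*}
\end{claim}

It remains to present the subspace as the row space of $[I,\,X]$. If $V_1$ is invertible, $X=V_1^{-1}V_2$ does this exactly. Adding $t$ to every singular value of $V_1$ handles all inputs at once.

\begin{lemma}[Analysis of procedure \textsc{Solve}]\label{lem:solve}
Let $V\in\R^{n\times(n+d)}$ have orthonormal rows and let $t>0$. Then \textsc{Solve}$(V,t)$ returns a matrix $X\in\R^{n\times d}$ for which some $\wh A\in\R^{m\times n}$ satisfies
\begin{align*}
\|[\wh A,\,\wh AX]-CV^\top V\|_F\le t\,\|C\|_F .
\end{align*}
\end{lemma}

\begin{lemma}[Running time]\label{lem:time}
Algorithm~\ref{alg:main} takes $O(\nnz(C)+(n+d)\,n^4/\epsilon^4)$ time.
\end{lemma}

Combining these statements gives the theorem of \cite{dswy19}; the details are in Appendix~\ref{sec:together}.

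\begin{theorem}[Main Result]\label{thm:main}
Let $A\in\R^{m\times n}$, $B\in\R^{m\times d}$, $\epsilon\in(0,1)$ and $\delta>0$. Algorithm~\ref{alg:main} runs in time
\begin{align*}
O(\nnz(A)+\nnz(B))+d\cdot\poly(n/\epsilon),
\end{align*}
independently of $\delta$, and returns a matrix $X\in\R^{n\times d}$. With probability at least $9/10$, there is a matrix $\wh A\in\R^{m\times n}$ such that
\begin{align*}
\|[\wh A,\,\wh AX]-[A,\,B]\|_F\le(1+\epsilon)\min_{\rank(C')\le n}\|C'-[A,\,B]\|_F+\delta .
\end{align*}
\end{theorem}

\begin{remark}
The algorithm reads its input once. For any $p\in(0,1)$, taking $s=\lceil72\,n^2/(p\epsilon^2)\rceil$ in the same proof gives success probability $1-p$.
\end{remark}

\begin{thebibliography}{CEMMP15}

\bibitem[ACW17]{acw17}
H.~Avron, K.~L. Clarkson, and D.~P. Woodruff.
Sharper bounds for regularized data fitting.
In \emph{APPROX/RANDOM}, 2017. arXiv:1611.03225.

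\bibitem[CCF02]{ccf02}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
Finding frequent items in data streams.
In \emph{ICALP}, 2002.

\bibitem[CD26]{cd26}
S.~Chenakkod and M.~Derezi\'nski.
Accelerating power method with fast sketching for stronger low-rank approximation.
arXiv:2605.09755, 2026.

\bibitem[CEMMP15]{cemmp15}
M.~B. Cohen, S.~Elder, C.~Musco, C.~Musco, and M.~Persu.
Dimensionality reduction for $k$-means clustering and low rank approximation.
In \emph{STOC}, 2015. Numbering as in arXiv:1410.6801.

\bibitem[CMM17]{cmm17}
M.~B. Cohen, C.~Musco, and C.~Musco.
Input sparsity time low-rank approximation via ridge leverage score sampling.
In \emph{SODA}, 2017. arXiv:1511.07263.

\bibitem[CW13]{cw13}
K.~L. Clarkson and D.~P. Woodruff.
Low rank approximation and regression in input sparsity time.
In \emph{STOC}, 2013.

\bibitem[CYD19]{cyd19}
A.~Chowdhury, J.~Yang, and P.~Drineas.
Structural conditions for projection-cost preservation via randomized matrix multiplication.
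\emph{Linear Algebra and its Applications}, 573, 2019. arXiv:1705.10102.

\bibitem[DSWY19]{dswy19}
H.~Diao, Z.~Song, D.~P. Woodruff, and X.~Yang.
Total least squares regression in input sparsity time.
In \emph{NeurIPS}, 2019. arXiv:1909.12441.

\bibitem[EY36]{ey36}
C.~Eckart and G.~Young.
The approximation of one matrix by another of lower rank.
\emph{Psychometrika}, 1(3):211--218, 1936.

\bibitem[FSS13]{fss13}
D.~Feldman, M.~Schmidt, and C.~Sohler.
Turning big data into tiny data: Constant-size coresets for $k$-means, PCA and projective clustering.
In \emph{SODA}, 2013.

\bibitem[GPW12]{gpw12}
A.~C. Gilbert, J.~Y. Park, and M.~B. Wakin.
Sketched SVD: Recovering spectral features from compressive measurements.
arXiv:1211.0361, 2012.

\bibitem[GV80]{gv80}
G.~H. Golub and C.~F. Van~Loan.
An analysis of the total least squares problem.
\emph{SIAM Journal on Numerical Analysis}, 17(6):883--893, 1980.

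\bibitem[MM13]{mm13}
X.~Meng and M.~W. Mahoney.
Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression.
In \emph{STOC}, 2013.

\bibitem[MM20]{mm20}
C.~Musco and C.~Musco.
Projection-cost-preserving sketches: Proof strategies and constructions.
arXiv:2004.08434, 2020.

\bibitem[NN13]{nn13}
J.~Nelson and H.~L. Nguyen.
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings.
In \emph{FOCS}, 2013.

\bibitem[PN23]{pn23}
T.~Park and Y.~Nakatsukasa.
A fast randomized algorithm for computing an approximate null space.
\emph{BIT Numerical Mathematics}, 63, 2023. arXiv:2206.00975.

\bibitem[TZ12]{tz12}
M.~Thorup and Y.~Zhang.
Tabulation-based 5-independent hashing with applications to linear probing and second moment estimation.
\emph{SIAM Journal on Computing}, 41(2):293--331, 2012.

\end{thebibliography}

\appendix
\section*{Appendix}

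\section{CountSketch and Low Rank Approximation}\label{sec:tools}

\begin{definition}[CountSketch \cite{ccf02,cw13}]\label{def:cs}
Choose $h(1),\dots,h(m)\in[s]$ and $\xi_1,\dots,\xi_m\in\{-1,1\}$ uniformly and independently. The CountSketch matrix $S\in\R^{s\times m}$ has $S_{h(i),i}=\xi_i$ for each $i\in[m]$, and its other entries are zero.
\end{definition}

\begin{theorem}[Eckart--Young \cite{ey36}]\label{thm:ey}
Let $M$ have at least $n$ columns, and let $P_M$ be the projection onto the span of its top $n$ right singular vectors, with ties broken arbitrarily. Then
\begin{align*}
\min_{\rank(M')\le n}\|M-M'\|_F^2=\|M-MP_M\|_F^2=\sum_{i>n}\sigma_i(M)^2 .
\end{align*}
\end{theorem}

\section{Proofs for Section~\ref{sec:main}}\label{sec:proofs}

\subsection{Proof of Claim~\ref{clm:moment}}

\begin{proof}
For fixed $x,y\in\R^m$,
\begin{align*}
\langle Sx,Sy\rangle-\langle x,y\rangle=\sum_{i<j}\xi_i\xi_j\,\mathbf 1[h(i)=h(j)]\,(x_iy_j+x_jy_i).
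\end{align*}
The product of two different summands has mean zero, because some sign occurs in it exactly once. Since $\Pr[h(i)=h(j)]=1/s$ for $i\neq j$,
\begin{align*}
\E\big[(\langle Sx,Sy\rangle-\langle x,y\rangle)^2\big]=\frac1s\sum_{i<j}(x_iy_j+x_jy_i)^2\le\frac2s\sum_{i\ne j}x_i^2y_j^2\le\frac2s\,\|x\|_2^2\,\|y\|_2^2 .
\end{align*}
Now sum over all ordered pairs $(x,y)$ of columns of $M$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:embed}}

\begin{proof}
Let $\tau=\rho^2/n>0$, $H=(C^\top C+\tau I)^{1/2}$ and $M=CH^{-1}$. Then
\begin{align*}
\|M\|_F^2=\sum_i\frac{\sigma_i(C)^2}{\sigma_i(C)^2+\tau}\le n+\frac1\tau\sum_{i>n}\sigma_i(C)^2=n+\frac{\OPT^2}{\tau}\le2n,
\end{align*}
where the third step is Theorem~\ref{thm:ey}. Put $E=M^\top S^\top SM-M^\top M$. Claim~\ref{clm:moment} gives $\E\|E\|_F^2\le8n^2/s\le(\epsilon/3)^2/10$. By Markov's inequality, $\|E\|_2\le\|E\|_F\le\epsilon/3$ with probability at least $9/10$. On this event, for every $Y$ we have $CY=MHY$ and therefore
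\begin{align*}
\Big|\,\|SCY\|_F^2-\|CY\|_F^2\,\Big|=\big|\tr\big((HY)^\top E\,(HY)\big)\big|\le\frac\epsilon3\,\|HY\|_F^2=\frac\epsilon3\big(\|CY\|_F^2+\tau\|Y\|_F^2\big).\tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{Proof of Claim~\ref{clm:subspace}}

\begin{proof}
Let $W$ project onto the sum of the ranges of $P$ and $P_*$. Its range contains both of them and has dimension at most $2n$. Hence $Y=W-P$ and $Y_*=W-P_*$ are projections of rank at most $n$, and both are orthogonal to $I-W$. By the Pythagorean theorem, every matrix $M$ with $n+d$ columns satisfies
\begin{equation}\label{eq:pyth}
\begin{aligned}
\|M-MP\|_F^2&=\|M-MW\|_F^2+\|MY\|_F^2,\\
\|M-MP_*\|_F^2&=\|M-MW\|_F^2+\|MY_*\|_F^2 .
\end{aligned}
\end{equation}
For $M=SC$, Theorem~\ref{thm:ey} says that the first line is at most the second, so $\|SCY\|_F^2\le\|SCY_*\|_F^2$. Apply \eqref{eq:embed} to each side, using $\|Y\|_F^2\le n$ and $\|Y_*\|_F^2\le n$. With $\eta=\epsilon/3$, this gives
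\begin{align*}
(1-\eta)\|CY\|_F^2\le(1+\eta)\|CY_*\|_F^2+2\eta\rho^2 .
\end{align*}
Add $(1-\eta)\|C-CW\|_F^2$ on the left and the larger quantity $(1+\eta)\|C-CW\|_F^2$ on the right. By \eqref{eq:pyth} with $M=C$, and since $\|C-CP_*\|_F=\OPT\le\rho$,
\begin{align*}
(1-\eta)\|C-CP\|_F^2\le(1+\eta)\OPT^2+2\eta\rho^2\le(1+\epsilon)\rho^2 .
\end{align*}
The claim follows because $1/(1-\epsilon/3)\le1+\epsilon$ for $\epsilon\in(0,1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:solve}}

\begin{proof}
All singular values of $T=V_1+tLR^\top$ are at least $t$, so $T$ is invertible and $TX=V_2$. For $\wh A=CV^\top T$,
\begin{align*}
[\wh A,\,\wh AX]=CV^\top[T,\,V_2]=CV^\top V+t\,[CV^\top LR^\top,\,0].
\end{align*}
The matrix $LR^\top$ is orthogonal and $V$ has orthonormal rows, so the last term has Frobenius norm $t\|CV^\top\|_F\le t\|C\|_F$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}

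\begin{proof}
We draw $h(i)$ and $\xi_i$ only for the nonzero rows of $C$. Each nonzero entry of $C$ changes one entry of $SC$, so $SC$ and $\|C\|_F$ are computed in $O(\nnz(C)+s(n+d))$ time. The thin SVD of $SC$ takes $O(s^2(n+d))$ time and supplies $\min(s,n+d)\ge n$ orthonormal right singular vectors. Procedure \textsc{Solve} takes $O(n^2(n+d))$ time. Finally, $s=O(n^2/\epsilon^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}
The time bound is Lemma~\ref{lem:time}, since $n+d\le2nd$. Take $\rho=\OPT+\delta/4$. By Claims~\ref{clm:embed} and~\ref{clm:subspace}, $\|C-CP\|_F\le(1+\epsilon)\rho$ with probability at least $9/10$. When this holds, the matrix $\wh A$ of Lemma~\ref{lem:solve} satisfies
\begin{align*}
\|[\wh A,\,\wh AX]-C\|_F\le\|CP-C\|_F+t\|C\|_F\le(1+\epsilon)\Big(\OPT+\frac\delta4\Big)+\frac\delta2\le(1+\epsilon)\OPT+\delta,
\end{align*}
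where the first step is the triangle inequality, the second uses the choice of $t$, and the third uses $\epsilon<1$.
\end{proof}

\end{document}
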